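\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bB}{\boldsymbol{\mathcal{B}}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{Stability of matter with electric and magnetic charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider non-relativistic quantum matter made of \emph{dyons}, i.e.\ point particles carrying electric and magnetic charge. For an arbitrary finite list of bosonic, fermionic and static species we give a necessary and sufficient condition for the energy of $N$ particles to be bounded below by $-CN$. When all masses are finite, the condition is that no two bosonic species have antiparallel charge vectors. In particular, there is neutral Coulomb matter in three dimensions which consists only of bosons and is stable. The proof rests on a local exclusion principle for pairs of dyons, which holds uniformly in the fields of all other particles.
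\end{abstract}

\section{Introduction}

A system of charged particles can have an extensive energy only if the ground state energy of $N$ of them is bounded below by a constant times $-N$. This property is called \emph{stability of matter}. It was proved for electrons and nuclei by Dyson and Lenard \cite{DL}, and by a different method by Lieb and Thirring \cite{LT}; see \cite{LSbook} for the subsequent theory. Both proofs use the Pauli principle, and for electric charges this is unavoidable. If there are bosons of both signs of charge, the energy is of order $-N^{7/5}$ \cite{Dyson,CLY}. For bosonic electrons and static nuclei it is of order $-N^{5/3}$ \cite{Lieb}. Reuvers, Solovej and Stuart \cite{RSS} have recently found the same dichotomy for colour charges in a classical Yang-Mills field: non-relativistic spinless fermions are stable, and two species of bosons are not.

Electric charge is not the only source that Maxwell's equations admit. A particle may carry a charge vector $q=(e,g)\in\R^2$ with an electric and a magnetic component, and is then called a \emph{dyon} \cite{Dirac,Zwanziger,Schwinger}. We include purely electric and purely magnetic particles in this term. Two dyons interact through a Coulomb potential of strength $q\cdot q'=ee'+gg'$. In addition, each of them sees the other as a Dirac monopole of strength
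\begin{equation}\label{dirac}
	q\wedge q' := eg'-ge' \ \in\ \tfrac12\Z .
\end{equation}
We use Gaussian units with $\hbar$ and the speed of light equal to one, and \eqref{dirac} is the Dirac-Schwinger-Zwanziger quantization condition. The non-relativistic Hamiltonian is
\begin{equation}\label{ham}
	H=\sum_{j\ \mathrm{mobile}}\frac{D_j^2}{2m_j}+V,
	\qquad V:=\sum_{j<k}\frac{q_j\cdot q_k}{|x_j-x_k|},
\end{equation}
where $D_j$ is the momentum of particle $j$ in the monopole fields of the others. It acts on sections of a line bundle over the configuration space, described in Section~2. The topology of this bundle and its consequences for spin and statistics are well understood \cite{WuYang,Goldhaber,MT}. We know of no earlier result, however, on when such matter is stable. The purpose of this paper is to answer that question for the Hamiltonian \eqref{ham}.

Fix a finite list of species, with non-zero charge vectors satisfying \eqref{dirac} pairwise. Each species is \emph{bosonic}, \emph{fermionic} or \emph{static}. Bosons and fermions have finite positive mass and are called \emph{mobile}, while static particles sit at arbitrary distinct points. Spin does not enter \eqref{ham}, so different spin states may be listed as different species. Let $E(N)$ be the infimum of the energy over all systems of at most $N$ particles from the list, all positions of the static ones, and all normalized wave functions. We call two vectors \emph{antiparallel} if one is a negative multiple of the other.

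\begin{thm}\label{thm:main}
	There is a constant $C$ such that $E(N)\ge -CN$ for all $N$ if and only if the following three conditions hold:
	\begin{itemize}
	\item[(i)] $q\cdot q'\ge0$ for all static charges $q,q'$;
	\item[(ii)] no bosonic charge is antiparallel to a static charge, or to the sum of two orthogonal static charges;
	\item[(iii)] no two bosonic charges are antiparallel.
	\end{itemize}
	If (i) fails, then $E(N)=-\infty$ for $N\ge2$. If (ii), respectively (iii), fails, then $E(N)\le-cN^{5/3}$, respectively $E(N)\le-cN^{7/5}$, for some $c>0$ and all large $N$.
\end{thm}

For purely electric charges this is the classical result recalled above. With magnetic charges there are two new phenomena.

First, matter can be stable without any fermions. Three bosonic species with charges
\begin{equation}\label{example}
	(e,0),\qquad (0,g),\qquad (-e,-g),\qquad\quad 0\ne eg\in\tfrac12\Z,
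\end{equation}
form a neutral mixture which satisfies (i)--(iii). If the vector potentials are deleted from \eqref{ham}, the same mixture has energy below $-cN^{7/5}$ (Proposition~\ref{prop:75}). Its stability therefore cannot be deduced from the diamagnetic inequality. Nor is it explained by Goldhaber's observation \cite{Goldhaber} that two bosonic dyons can bind to a fermion, since for integer $eg$ all composites are bosons.

Second, bosonic electrons of charge $(-e,0)$ are stable in the presence of static nuclei of charges $(e,g)$ and $(e,-g)$ whenever $0<g<e$, although an equal mixture of these nuclei has no net magnetic charge. They collapse if $g=0$ or $g=e$.

Condition (iii) has a familiar counterpart in gauge theory, where only charges with $q\wedge q'=0$ are expected to condense together; see e.g.\ \cite{CR}.

Our proof is based on a \emph{local exclusion principle}: a lower bound on the kinetic energy in a small region in terms of the number of particles it contains. For fermions such a bound goes back to Dyson and Lenard \cite{DL}. Lundholm and Solovej \cite{LS1} showed that the Aharonov-Bohm potentials between anyons in the plane also produce one. This leads to Lieb-Thirring inequalities and to the stability of planar anyonic matter \cite{LS1,LS2,LSe}. Local exclusion has also been derived from point interactions \cite{FS} and from repulsive potentials \cite{LPS}. In particular, charged bosons are stable if an inverse square repulsion is added to the Hamiltonian \cite{LPS}.

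A single monopole does create an inverse square centrifugal barrier. These barriers cannot be added up, because a particle sees monopoles of both signs and their fields may cancel. We use instead the commutator between the momenta of two \emph{different} particles, to which no third particle contributes. This gives an exclusion principle for every pair of mobile particles with $q_j\wedge q_k\neq0$. For a mobile and a static particle there is no such commutator. There we show that the field of the static monopole can be hidden only at a cost in Coulomb energy.

Section~2 defines the model. Section~3 contains the local exclusion principle, and Section~4 the electrostatic estimates. In Section~5 we combine them with a local uncertainty principle and prove stability. The trial states showing that (i)--(iii) are necessary are given in Section~6; they are adaptations of those of Lieb and Dyson. The appendix treats several gauge fields, external magnetic fields, and the optimality of the exponent $7/5$. We do not try to optimize constants.

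\section{Preliminaries}

\subsection{Wave functions of dyons}

Let $\bb(x):=x/|x|^3$. For $\mu\in\frac12\Z$ let $\mathcal L_\mu$ be the monopole bundle over $\R^3\setminus\{0\}$ \cite{WuYang}. This is the Hermitian line bundle whose covariant momentum is locally $-\ii\nabla-\mu\ba$, with $\operatorname{curl}\ba=\bb$. The bundle $\mathcal L_0$ is trivial.

Label $N$ particles so that those of the same species have consecutive labels, and put $\mu_{jk}:=q_j\wedge q_k$. Over the space of $N$ distinct points of $\R^3$, let $\mathcal L$ be the tensor product over $j<k$ of the pull-backs of $\mathcal L_{\mu_{jk}}$ under the maps $x_j-x_k$ (cf.\ \cite{MT}). In a local gauge,
$$
	D_j=-\ii\nabla_j-\sum_{k>j}\mu_{jk}\,\ba(x_j-x_k)+\sum_{k<j}\mu_{kj}\,\ba(x_k-x_j).
$$
Thus particle $j$ moves in the magnetic field
$$
	\bB_j(y):=\sum_{k\ne j}\mu_{jk}\,\bb(y-x_k).
$$
If $(\alpha,\beta,\gamma)$ is a cyclic permutation of $(1,2,3)$, differentiation gives
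\begin{align}
	[D_j^\alpha,D_j^\beta]&=\ii\,\bB_j^\gamma(x_j),\label{self}\\
	[D_j^\alpha,D_k^\beta]&=-\ii\,\mu_{jk}\,\bb^\gamma(x_j-x_k),\qquad j\ne k.\label{mixed}
\end{align}
Since $\mu_{jk}=0$ within a species, a permutation of identical particles just permutes the non-trivial factors of $\mathcal L$. This defines its action on sections.

Fix the positions of the static particles. A \emph{wave function} is a smooth section $\Psi$ of $\mathcal L$ in the mobile coordinates, normalized in $L^2$, with compact support away from all coincidences of particles. It is required to be symmetric in each bosonic species and antisymmetric in each fermionic one. The energy is the quadratic form of \eqref{ham} on wave functions, so that $H$ is understood as the Friedrichs extension.

\subsection{Notation}

For a function $f$ of the configuration we write $\av f:=\int f|\Psi|^2$. The open ball of radius $r$ about $z$ is $B_r(z)$, and $2B$ is the ball concentric with $B$ of twice the radius. We set
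$$
	T:=\sum_{j\ \mathrm{mobile}}\int|D_j\Psi|^2,\qquad
	T_B:=\sum_{j\ \mathrm{mobile}}\int\chi_B(x_j)|D_j\Psi|^2,
$$
and
$$
	n(B):=\sum_{x_j\in B}1,\qquad Q(B):=\sum_{x_j\in B}q_j,\qquad
	w(B):=\sum_{j<k,\ x_j,x_k\in B}q_j\cdot q_k .
$$
The letters $c,C$ denote positive constants depending only on the list of species. Any further dependence is indicated by a subscript. In Sections~3--5 they do not depend on the masses. Note that
\begin{equation}\label{wQ}
	w(B)=\tfrac12|Q(B)|^2-\tfrac12\sum_{x_j\in B}|q_j|^2\ \ge\ \tfrac12|Q(B)|^2-Cn(B).
\end{equation}

Let $\Omega$ be a ball of radius $r$, or a product of two such balls. If $\psi$ is a section over $\Omega$ and $\bar f$ is the mean of $f=|\psi|$, then the Poincar\'e inequality and the diamagnetic inequality $|\nabla|\psi||\le|D\psi|$ give
\begin{equation}\label{poincare}
	\int_\Omega|f-\bar f|^2\le Cr^2\int_\Omega|D\psi|^2 .
\end{equation}
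Our sections vanish near the singularities of the bundle and are extended there by zero.

\section{A local exclusion principle for dyons}

We begin with a local form of the standard commutator bound for magnetic Schr\"odinger operators \cite{AHS}. It requires information on only one component of the curvature, on only a part of the domain.

\begin{lem}[Energy from curvature]\label{lem:curv}
	Let $\Omega$ be the unit ball of $\R^3$ or the product of two unit balls. Let $Z$ be a closed null set, and let $\psi$ be a smooth section over $\bar\Omega\setminus Z$ of a Hermitian line bundle with unitary connection, vanishing near $Z$. Suppose that two components $P,P'$ of the covariant momentum $D$ satisfy $[P,P']=\ii F$, with $F\ge\eta$ on $\omega\setminus Z$ for some ball $\omega\subseteq\Omega$ of radius $\eta>0$. Then
	$$
		\int_\Omega|\psi|^2\le C_\eta\int_\Omega|D\psi|^2 .
	$$
\end{lem}
\begin{proof}
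	Write $t:=\int_\Omega|D\psi|^2$, and let $\omega'$ be the concentric ball of radius $\eta/2$. Choose $\chi\in C_c^\infty(\omega)$ with $0\le\chi\le1$, $\chi=1$ on $\omega'$ and $|\nabla\chi|\le4/\eta$. Integration by parts gives
	$$
		\ii\int\chi F|\psi|^2=\big(P(\chi\psi),P'\psi\big)-\big(P'(\chi\psi),P\psi\big),
	$$
	and therefore
	$$
		\eta\int_{\omega'}|\psi|^2\le t+8\eta^{-1}\sqrt t\,\|\psi\| .
	$$
	By \eqref{poincare}, the mean $\bar f$ of $|\psi|$ satisfies
	$$
		|\omega'|\bar f^2\le2\int_{\omega'}|\psi|^2+Ct,\qquad \|\psi\|^2\le|\Omega|\bar f^2+Ct .
	$$
	Hence $\|\psi\|^2\le C_\eta(t+\sqrt t\,\|\psi\|)$, which implies the claim.
\end{proof}

Interchanging $P$ and $P'$, we may equally well assume $F\le-\eta$.

We say that two mobile particles $j,k$ form an \emph{excluding pair} if $\mu_{jk}\ne0$, or if they belong to the same fermionic species.

\begin{lem}[Two-particle exclusion]\label{lem:pair}
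	Let $j,k$ be an excluding pair and $B$ a ball of radius $r$. For all positions of the other particles,
	$$
		\int_{B\times B}|\Psi|^2\,dx_jdx_k\le Cr^2\int_{B\times B}\big(|D_j\Psi|^2+|D_k\Psi|^2\big)\,dx_jdx_k .
	$$
\end{lem}
\begin{proof}
	The monopole connection is invariant under dilations, so we may take $B=B_1(0)$.

	Suppose that $\mu_{jk}\ne0$. If $x_j$ is within distance $\frac14$ of $(0,0,\frac12)$ and $x_k$ is within distance $\frac14$ of $(0,0,-\frac12)$, then $\bb^3(x_j-x_k)\ge\frac12(\frac23)^3=\frac4{27}$. Since $|\mu_{jk}|\ge\frac12$, equation \eqref{mixed} shows that Lemma~\ref{lem:curv} applies to $D_j^1$ and $D_k^2$ with $\eta=\frac1{14}$.

	Now let $j,k$ be identical fermions. With the other particles fixed, $\Psi$ is an antisymmetric two-particle state built on a single line bundle over $B$ with finitely many punctures. Let $h$ be the operator associated with the closure of the form $\int_B|Du|^2$, defined on sections that are smooth up to $\partial B$ and vanish near the punctures. We claim that, for a universal $\lambda>0$, the spectral projection $\Pi$ of $h$ onto $[0,\lambda]$ has rank at most one.

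	Normalize the measure on $B$, and suppose that $u,v$ are orthonormal in the range of $\Pi$. For a unit vector $f$ in their span, \eqref{poincare} bounds the variance of $|f|$ by $\delta^2:=C\lambda$. The mean of $|f|$ is then at least $1-\delta^2$, so
	$$
		\big\||f|-1\big\|_2\le\sqrt2\,\delta,\qquad \big\||f|^2-1\big\|_1\le2\sqrt2\,\delta .
	$$
	With $f_s:=(u+\ii^sv)/\sqrt2$ we have $\bar uv=\frac12\sum_{s=0}^3\ii^{-s}(|f_s|^2-1)$. Thus
	$$
		4\sqrt2\,\delta\ \ge\ \|\bar uv\|_1=1-\tfrac12\big\||u|-|v|\big\|_2^2\ \ge\ 1-4\delta^2 .
	$$
	This is false for $\delta=\frac17$, which proves the claim. Finally, $h\ge\lambda(1-\Pi)$, and $\Pi\otimes1+1\otimes\Pi\le1$ on antisymmetric states. Hence $h\otimes1+1\otimes h\ge\lambda$ on such states.
\end{proof}

Let $p(B)$ be the largest number of disjoint excluding pairs among the particles in $B$.

We need a second count to deal with static monopoles. Let $B$ have radius $r$ and let $0<\eta<1$. A mobile particle $j$ is \emph{$\eta$-deflected at $B$} if there is a ball of radius $2\eta r$ inside $2B$, containing no particle other than possibly $j$, on which some Cartesian component of $\bB_j$ has absolute value at least $\eta(2r)^{-2}$. This is a closed condition on the positions of the other particles, and it does not involve $x_j$. Let $n_\eta(B)$ be the number of mobile particles in $B$ that are $\eta$-deflected at $B$.

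\begin{lem}[Local exclusion principle]\label{lem:excl}
	For every ball $B$ of radius $r$,
	$$
		\av{p(B)}\le Cr^2\,T_B,\qquad \av{n_\eta(B)}\le C_\eta r^2\,T_{2B}.
	$$
\end{lem}
\begin{proof}
	As in \cite{DL,LS1}, split the configuration space according to the set $A$ of mobile particles lying in $B$. For each $A$ choose a largest family of disjoint excluding pairs in $A$. Apply Lemma~\ref{lem:pair} to each of these pairs and integrate over the remaining coordinates. The kinetic energy of each particle in $A$ is used at most once, so summing over $A$ gives the first bound.

	For the second, fix $j$ and positions of the other particles for which $j$ is $\eta$-deflected. By \eqref{self} and Lemma~\ref{lem:curv}, rescaled to $2B$,
	$$
		\int_B|\Psi|^2\,dx_j\le\int_{2B}|\Psi|^2\,dx_j\le C_\eta r^2\int_{2B}|D_j\Psi|^2\,dx_j .
	$$
	Integrate over those positions and sum over $j$.
\end{proof}

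\section{Electrostatic inequalities}

In this section and the next we assume (i)--(iii) and $N\ge3$. The statements of this section concern an arbitrary fixed configuration of distinct points.

Call a pair of particles \emph{inert} if both are static and their charges are orthogonal. Call a subset of $\R^3$ \emph{active} if it contains a pair of particles that is not inert. Three non-zero vectors in the plane cannot be pairwise orthogonal, so every set containing three particles is active.

Let $\ell_j$ be the radius of the smallest active closed ball centred at $x_j$. It lies between the distances from $x_j$ to its nearest and second nearest neighbours. By definition,
\begin{equation}\label{ell}
	|\ell_j-\ell_k|\le|x_j-x_k|,\qquad\text{and}\qquad
	\ell_j\le|x_j-x_k|\ \text{ if the pair $j,k$ is not inert}.
\end{equation}
The open ball $B_{\ell_k}(x_k)$ is not active. It therefore contains at most one particle besides $k$. If there is one, we call it the \emph{partner} of $k$; it forms an inert pair with $k$.

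Put $U_j:=B_{\ell_j/4}(x_j)$. By \eqref{ell}, two of these balls are disjoint unless they belong to an inert pair. In particular, no point lies in three of them.

Following Onsager \cite{Onsager}, spread each charge $q_j$ uniformly over the sphere $\partial U_j$. The resulting field, with values in $\R^2\otimes\R^3$, is
$$
	\bF:=\sum_jq_j\otimes\bb_j,\qquad \bb_j(y):=\bb(y-x_j)\big(1-\chi_{U_j}(y)\big).
$$
Inert pairs do not interact, and Newton's theorem applies to all other pairs. Hence
\begin{equation}\label{onsager}
	W:=\frac1{8\pi}\int_{\R^3}|\bF|^2=V+2\sum_j\frac{|q_j|^2}{\ell_j}.
\end{equation}

The next lemma gives, for each static particle, a length below which its monopole field is not masked by the other particles.

\begin{lem}[The field near a static particle]\label{lem:field}
	There are lengths $d_k>0$, one for each static particle and depending measurably on the configuration, such that
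	\begin{equation}\label{dk}
		\sum_{k\ \mathrm{static}}\frac1{d_k}\le C\Big(W+\sum_j\frac1{\ell_j}\Big),
	\end{equation}
	and such that the following holds with a constant $c_0\in(0,1)$. Let $j$ be mobile and $k$ static. Assume that $q_j\wedge q_k\ne0$ and, if $k$ has a partner $l$, that $q_j\wedge(q_k+q_l)\ne0$. Then for every $0<d\le d_k$ there is a ball of radius $c_0d$ inside $B_{3d}(x_k)$, containing no particle, on which some Cartesian component of $\bB_j$ has absolute value at least $c_0d^{-2}$.
\end{lem}
\begin{proof}
	Terms involving $l$ are to be omitted if $k$ has no partner. The field
	$$
		\bF_k(y):=\sum_{s\ne k,l}q_s\otimes\bb(y-x_s)
	$$
	is harmonic in $B_{\ell_k}(x_k)$. Define
	$$
		W_k:=\int_{U_k}|\bF_k|^2,\qquad \frac1{d_k}:=\frac{24}{\ell_k}+W_k .
	$$
	For $s\ne k,l$ we have $|x_s-x_k|\ge\ell_k$, and hence $\ell_s\le2|x_s-x_k|$ by \eqref{ell}. So $U_s$ and $U_k$ are disjoint, and $\bF=\bF_k+q_l\otimes\bb_l$ on $U_k$. If $y\in U_k\setminus U_l$, then
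	$$
		\ell_k\le\ell_l+|x_l-x_k|\le5|y-x_l|+\ell_k/4 .
	$$
	Thus $|\bb_l|\le C\ell_k^{-2}$ on $U_k$, and $W_k\le2\int_{U_k}|\bF|^2+C/\ell_k$. Each point lies in at most two of the balls $U_k$, so \eqref{dk} follows.

	Let $d\le d_k$. Then $B_{3d}(x_k)\subseteq B_{\ell_k/8}(x_k)$, and on this ball the interior estimate for harmonic functions gives
	$$
		|\nabla\bF_k|\le C\ell_k^{-5/2}W_k^{1/2}\le Cd^{-3}.
	$$
	At least one of the two spheres about $x_k$ of radii $d$ and $2d$ has distance at least $d/2$ from $x_l$. Call it $\Sigma$. Its $d/4$-neighbourhood lies in $B_{3d}(x_k)$ and contains no particle. Since $q_j\wedge q_j=0$,
	$$
		\bB_j=q_j\wedge\bF_k+\mu_{jk}\,\bb(\cdot-x_k)+\mu_{jl}\,\bb(\cdot-x_l),
	$$
	where the wedge acts on the factor $\R^2$. Hence $|\nabla\bB_j|\le Cd^{-3}$ in that neighbourhood.

	The flux of $\bB_j$ through $\Sigma$ is $4\pi\mu_{jk}$ or $4\pi(\mu_{jk}+\mu_{jl})$. By assumption it is non-zero, and so it is at least $2\pi$ in absolute value. Consequently $|\bB_j|\ge1/(8d^2)$ at some point of $\Sigma$. By the gradient bound, the largest component at that point has absolute value at least $c_0d^{-2}$ within distance $c_0d$, provided $c_0$ is small enough.
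\end{proof}

Let $0<\eps\le\frac13$ be a parameter, to be fixed at the end, and put $\eta:=c_0\eps/2$. For a ball $B$ of radius $r$ define
$$
	X(B):=p(B)+n_\eta(B)+\#\{k\text{ static}:\ x_k\in B,\ d_k<\eps r\}.
$$
Conditions (ii) and (iii) enter the proof of stability only through the following lemma.

\begin{lem}[Charge or exclusion]\label{lem:charge}
	There is a constant $C_0$, independent of $\eps$, such that for every ball $B$,
	$$
		n(B)\le C_0\big(|Q(B)|+X(B)+1\big).
	$$
\end{lem}
\begin{proof}
	Call a collection of particles \emph{one-sided} if $0$ is not in the convex hull of their charges. There are only finitely many species, so any one-sided collection of $n'$ particles has total charge of length at least $cn'$. It therefore suffices to obtain a one-sided collection by removing at most $2X(B)+C$ of the particles in $B$.

	First remove $p(B)$ disjoint excluding pairs. No excluding pair remains. In particular there is at most one fermion of each species, and we remove these as well. The remaining bosons have pairwise vanishing wedge products. By (iii), their charges are positive multiples of one bosonic charge $q$.

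	Let $\mathcal K$ be the convex cone generated by the static charges. By (i), any two elements of $\mathcal K$ have non-negative scalar product, and every collection of static particles is one-sided. So we are done if no bosons remain, or if $-q\notin\mathcal K$.

	Suppose that $-q\in\mathcal K$, and let $q'$ be a static charge or the sum of two orthogonal static charges. Then $q'\in\mathcal K\setminus\{0\}$, so $q\cdot q'\le0$ and $q'$ is not a positive multiple of $q$. By (ii) it is not a negative multiple either. Hence $q\wedge q'\ne0$, and Lemma~\ref{lem:field} applies to every remaining boson and every static particle.

	If all static particles in $B$ have $d_k<\eps r$, we remove them, which leaves only the bosons. Otherwise some static particle in $B$ has $d_k\ge\eps r$. Lemma~\ref{lem:field} with $d=\eps r$, together with $B_{3\eps r}(x_k)\subseteq2B$, shows that all remaining bosons are $\eta$-deflected at $B$. We then remove these, which leaves only static particles. In both cases what is left is one-sided.
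\end{proof}

For a second parameter $\theta\ge4$ let
$$
	G(B):=\begin{cases}n(B)\min\{n(B),\theta^3\}&\text{if $B$ is active,}\\0&\text{otherwise.}\end{cases}
$$
Let $I(B):=1$ if $B$ contains two or more particles, at least one of them mobile, and $I(B):=0$ otherwise.

\begin{lem}[Local Coulomb energy]\label{lem:coulomb}
	There are positive constants $c_1,C_1$, independent of $\eps$ and $\theta$, such that for every ball $B$,
	$$
		w(B)\ge c_1G(B)-C_1I(B)-C_1\theta^3X(B).
	$$
\end{lem}
\begin{proof}
	We omit the argument $B$. If $B$ is not active, then $w=G=0$.

	Suppose that $B$ is active and contains only static particles. All terms of $w$ are non-negative by (i). At least a third of them are positive: this is clear for $n=2$, and for $n\ge3$ every triple contains a pair that is not inert. Thus $w\ge cn^2\ge cG$.

	In the remaining case $I=1$. If $C_0X\le n/2$, then Lemma~\ref{lem:charge} gives $|Q|+1\ge n/(2C_0)$, and \eqref{wQ} gives $w\ge cn^2-C$. If $C_0X>n/2$, then both $G\le\theta^3n$ and $-w\le Cn$ are at most $C\theta^3X$.
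\end{proof}

\section{Stability of dyonic matter}

For a quantity $f(B)$ depending on a ball and on the configuration, define the average
$$
	[f]_r:=\frac1{|B_r(0)|}\int_{\R^3}\av{f(B_r(z))}\,dz .
$$
Thus $[n]_r=N$ and $[G]_r\le\theta^3N$. The corresponding averages of $T_B$ and $T_{2B}$ over the centre are $T$ and $8T$.

The term $I$ in Lemma~\ref{lem:coulomb} accounts for the attraction within small clusters, such as atoms. It is controlled by the uncertainty principle, unless the surroundings of the cluster are crowded.

\begin{lem}[Local uncertainty principle]\label{lem:unc}
	With $C$ independent of $\theta$, we have for all $r>0$
	$$
		[I]_r\le C\theta^{-3}[G]_{\theta r}+C\theta^2r^2\,T .
	$$
\end{lem}
\begin{proof}
	Let $u$ be the number of mobile particles having another particle at distance less than $2r$. A ball of radius $r$ with $I=1$ contains one of them, so $[I]_r\le\av u$.

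	For a ball $B$ of radius $R:=\theta r$, let $Y(B)$ be the number of mobile particles in $B$ having another particle of $B$ at distance less than $2r$. Since $2r\le R/2$, a particle $j$ counted in $u$ is counted in $Y(B_R(z))$ whenever $|z-x_j|<R/2$. Hence $\av u\le8[Y]_R$.

	Fix $B$, a mobile particle $j$, and the positions of all the others. Suppose that $n'$ of these lie in $B$, and let $S$ be the set of points of $B$ at distance less than $2r$ from one of these $n'$ particles. Then
	$$
		|S|/|B|\le\min\{1,8n'\theta^{-3}\}\le8\theta^{-3}\min\{n',\theta^3\}.
	$$
	Regard $f=|\Psi|$ as a function of $x_j\in B$. By \eqref{poincare},
	$$
		\int_Sf^2\le2|S|\bar f^2+2\int_B|f-\bar f|^2
		\le2\frac{|S|}{|B|}\int_Bf^2+CR^2\int_B|D_j\Psi|^2 .
	$$
	If $n'\ge1$ and $x_j\in B$, then $B$ is active and $n(B)=n'+1$. Integrating over the other particles and summing over $j$, we therefore get
	$$
		\av{Y(B)}\le16\,\theta^{-3}\av{G(B)}+CR^2T_B .
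	$$
	It remains to average over the centre of $B$.
\end{proof}

\begin{thm}[Coulomb energy inequality for dyons]\label{thm:V}
	Assume (i)--(iii). For every wave function of $N\ge3$ particles and every $r_0>0$,
	\begin{equation}\label{Vbound}
		\av V\ \ge\ c\,\Big\langle\sum_{j=1}^N\frac1{\ell_j}\Big\rangle-C\Big(r_0T+\frac N{r_0}\Big).
	\end{equation}
\end{thm}
\begin{proof}
	We use the formula of Fefferman and de la Llave \cite{FdlL},
	$$
		\frac1{|x-y|}=\frac1\pi\int_0^\infty\frac{dr}{r^5}\int_{\R^3}\chi_{B_r(z)}(x)\chi_{B_r(z)}(y)\,dz .
	$$
	Together with the bound $[w]_r\ge-CN$ from \eqref{wQ}, it gives
	\begin{equation}\label{fdll}
		\frac34\av V=\int_0^\infty[w]_r\frac{dr}{r^2}\ \ge\ \int_0^{r_0}[w]_r\frac{dr}{r^2}-\frac{CN}{r_0}.
	\end{equation}
	Put
	$$
		\Gamma:=\int_0^{r_0}[G]_r\frac{dr}{r^2},\qquad
		\Lambda:=\Big\langle\sum_j\frac1{\ell_j}\Big\rangle,\qquad
		\mathcal R:=r_0T+\frac N{r_0}.
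	$$
	The distances between particles are bounded below on the support of $\Psi$, so $\Gamma$, $\Lambda$ and $\av V$ are finite. We consider in turn the three terms of Lemma~\ref{lem:coulomb}.

	If $\ell_j<r/2$ and $|z-x_j|<r/2$, then $B_r(z)$ is active and contains $x_j$. Since $G\ge n$ on active balls, $\av{\#\{j:\ell_j<r/2\}}\le8[G]_r$. Integration over $r$ gives
	\begin{equation}\label{Gterm}
		8\Gamma\ge\frac\Lambda2-\frac N{r_0}.
	\end{equation}

	Next, a change of variable and the bound $[G]_r\le\theta^3N$ show that
	$$
		\int_0^{r_0}[G]_{\theta r}\frac{dr}{r^2}=\theta\int_0^{\theta r_0}[G]_r\frac{dr}{r^2}\le\theta\,\Gamma+\frac{\theta^4N}{r_0}.
	$$
	Hence, by Lemma~\ref{lem:unc},
	\begin{equation}\label{Iterm}
		C_1\int_0^{r_0}[I]_r\frac{dr}{r^2}\le C\theta^{-2}\,\Gamma+C\theta^2\,\mathcal R .
	\end{equation}
	We now fix $\theta$ so large that the coefficient of $\Gamma$ is at most $c_1/2$. This choice does not depend on $\eps$.

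	For the third term we use Lemma~\ref{lem:excl} and $\int_{d_k/\eps}^\infty r^{-2}dr=\eps/d_k$, followed by \eqref{dk}:
	\begin{equation}\label{Xterm}
		\int_0^{r_0}[X]_r\frac{dr}{r^2}\le C_\eps r_0T+\eps\,\Big\langle\sum_k\frac1{d_k}\Big\rangle
		\le C_\eps r_0T+C\eps\big(\av W+\Lambda\big).
	\end{equation}

	Inserting Lemma~\ref{lem:coulomb} and \eqref{Gterm}--\eqref{Xterm} into \eqref{fdll}, we obtain
	$$
		\av V\ge c_2\Lambda-C_2\eps\big(\av W+\Lambda\big)-C_\eps\mathcal R,
	$$
	with $c_2,C_2>0$ independent of $\eps$. By \eqref{onsager} we have $\av W\le\av V+C\Lambda$, and so
	$$
		(1+C_2\eps)\av V\ge(c_2-C\eps)\Lambda-C_\eps\mathcal R .
	$$
	Choosing $\eps$ with $C\eps\le c_2/2$ proves \eqref{Vbound}.
\end{proof}

\begin{cor}[Stability and extensivity]
	Assume (i)--(iii), and let $m>0$ be an upper bound for the masses of the mobile species. Then $E(N)\ge-CmN$. If $N\ge3$ particles are confined to a cube of side $L$, then
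	$$
		(\Psi,H\Psi)\ge c\,\frac{N^{4/3}}L-CmN .
	$$
\end{cor}
\begin{proof}
	The kinetic energy is at least $T/(2m)$. Choosing $Cr_0=1/(2m)$ in \eqref{Vbound} gives
	$$
		(\Psi,H\Psi)\ge c\Lambda-CmN .
	$$
	For at most two particles, the lower bound $-Cm$ follows from (i), the diamagnetic inequality and the stability of the hydrogen atom.

	In a cube of side $L$ we have $\ell_j\le\sqrt3L$. No point lies in three of the balls $U_j$, so $\sum_j\ell_j^3\le CL^3$. H\"older's inequality then gives $\sum_j\ell_j^{-1}\ge cN^{4/3}/L$.
\end{proof}

\begin{rem}
	In particular, a cube containing a state of bounded energy per particle has volume at least proportional to $N$. The symmetry of $\Psi$ in the bosonic variables was never used, so the results of this section also hold if the bosons are replaced by distinguishable particles.
\end{rem}

\section{Instability}

If (i) fails, two static particles attract each other and $E(2)=-\infty$. The two propositions below complete the proof of Theorem~\ref{thm:main}.

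We use two standard observations. First, when all $\mu_{jk}$ vanish, any function in $H^1$ with the required symmetry may serve as a trial state. Indeed, the coincidence set has codimension three, so wave functions are dense among these functions, and the Coulomb form is continuous on $H^1$. Second, if a state has $T\le t$ and $\av V\le-v<0$, then a suitable dilation of it has energy at most $-cv^2/t$.

The first construction is a version of Lieb's \cite{Lieb}, to which we add the case of a composite static charge.

\begin{prop}\label{prop:53}
	If (ii) fails, then $E(N)\le-cN^{5/3}$ for large $N$.
\end{prop}
\begin{proof}
	Let $q$ be a bosonic charge, and suppose first that $-Zq$ is a static charge, with $Z>0$. Take a real normalized $\phi_0\in C_c^\infty(0,1)$, and let $\phi:=\phi_0\otimes\phi_0\otimes\phi_0$. Cut each edge of the unit cube into $k$ intervals of equal $\phi_0^2$-mass. This produces $K=k^3$ boxes, whose diameters add up to at most $3k^2$. Let $\nu_s$ be the restriction of $K\phi^2$ to box number $s$; it is a probability density.

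	Put $n=\lfloor ZK\rfloor\ge1$ bosons in the state $\phi$. Place one static particle in each box, independently and with distribution $\nu_s$. With $\mathcal D(\nu):=\frac12\iint\nu(x)\nu(y)|x-y|^{-1}\,dxdy$, the mean of $\av V$ over the placements is
	$$
		|q|^2\Big(\big((n-ZK)^2-n\big)\mathcal D(\phi^2)-Z^2\sum_s\mathcal D(\nu_s)\Big).
	$$
	The first term is non-positive. Moreover $2\mathcal D(\nu_s)$ is at least the inverse diameter of box $s$, so $\sum_s\mathcal D(\nu_s)\ge k^4/6$ by the Cauchy-Schwarz inequality. Some placement therefore has $\av V\le-ck^4$, while $T\le Ck^3$. After dilation and approximation we have a wave function of energy at most $-ck^5$.

	Now suppose that $-Zq=q'+q''$ with orthogonal static charges $q',q''$. Keep the wave function just constructed, and replace each static particle by two particles of charges $q'$ and $q''$ at distance $\delta$ from each other. These two do not interact, and $q\wedge q'=-q\wedge q''$. The bosons thus see pairs of opposite monopoles. Join the members of each pair by a straight Dirac string. In this gauge the vector potential is $O(\delta)$, uniformly on the support of the wave function. As $\delta\to0$ the energy converges to its previous value.

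	In both cases there are at most $(Z+2)k^3$ particles. Since $E$ is non-increasing, the claim follows.
\end{proof}

For two species of opposite charge the next result is Dyson's \cite{Dyson}. We need it for arbitrary charge ratios, and give a proof with Bogoliubov states in Fock space, as in \cite{Solovej}. Failure of (iii) is the case $s=1$.

\begin{prop}\label{prop:75}
	Let distinct bosonic species $0,\dots,s$ have charges satisfying $q_0+\sum_{a=1}^st_aq_a=0$ with $t_a>0$. Suppose that the vector potentials between these species vanish, or are deleted from \eqref{ham}. Then $E(N)\le-cN^{7/5}$ for large $N$.
\end{prop}
\begin{proof}
	Fix a real $\phi\in C_c^\infty(\R^3)$ equal to $1$ on the unit cube, and a real normalized $f\in C_c^\infty((0,1)^3)$ of mean zero. Divide the unit cube into $k^3$ equal cubes, and let $f_1,\dots,f_{k^3}$ be the normalized rescaled copies of $f$ supported in them. They are orthonormal, and orthogonal to $\Phi:=k^{5/2}\phi$.

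	For species $0$ take the normalized Fock space vector proportional to
	$$
		\exp\Big(a^*(\Phi)-\frac14\sum_ja^*(f_j)^2\Big)|0\rangle .
	$$
	In each mode $f_j$, the expectations of $a^*a$ and $aa$ are $\frac13$ and $-\frac23$. Put $P(x,y):=\sum_jf_j(x)f_j(y)$. The density is $\rho(x)=\Phi(x)^2+\frac13P(x,x)$, and by Wick's rule the pair density is
	$$
		\rho(x)\rho(y)-\tfrac23\Phi(x)\Phi(y)P(x,y)+\tfrac59P(x,y)^2 .
	$$
	For each species $a\ge1$ take the coherent state with amplitude $\sqrt{t_a\rho}$. Since
	$$
		\|\nabla\sqrt\rho\|^2\le\|\nabla\Phi\|^2+\tfrac13\sum_j\|\nabla f_j\|^2\le Ck^5,
	$$
	the product state has $T\le Ck^5$. Its mean charge density vanishes, so
	$$
		\av V=\frac{|q_0|^2}2\iint\frac{\frac59P(x,y)^2-\frac23k^5P(x,y)}{|x-y|}\,dxdy=Ck^4-ck^6 .
	$$
	Here $c>0$ because the Coulomb kernel is positive definite. For large $k$, a dilation of this state has energy at most $-ck^7$.

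	The total particle number $\mathcal N$ is a sum of independent random variables. These are Poisson variables of total mean $O(k^5)$, and $k^3$ copies of a variable that takes each value $n$ with probability at most $2^{-n}$. Hence $\av{e^{\mathcal N/2}}\le e^{Ck^5}$, and $\av{\mathcal N^3\,1_{\{\mathcal N>C'k^5\}}}\le1$ for a sufficiently large integer $C'$.

	The Hamiltonian preserves the particle numbers. The hydrogen bound, applied to each pair, gives $H\ge-C\mathcal N^3$. On the sectors with $\mathcal N\le C'k^5$ we have $H\ge E(C'k^5)$, and this number is non-positive. Therefore $E(C'k^5)-C\le-ck^7$, and the claim follows by monotonicity.
\end{proof}

\section*{Appendix: Extensions}

In this appendix there are no static species. The relation between the Coulomb couplings and the monopole strengths then plays no role in the proofs. This allows us to treat any number of abelian gauge fields.

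\begin{thm}[Several gauge fields]
	Let finitely many mobile species have charges $q_a\in\R^d\setminus\{0\}$. Define $H$ as before, with $q_a\wedge q_b$ replaced by the entries of an arbitrary antisymmetric matrix $\mu_{ab}\in\frac12\Z$. Suppose that no set of bosonic species with pairwise vanishing $\mu_{ab}$ has $0$ in the convex hull of its charges. Then
	$$
		E(N)\ge-CN,
	$$
	and this holds uniformly in arbitrary smooth external vector potentials, one for each species. If there is such a set, then, without external fields,
	$$
		-CN^{7/5}\le E(N)\le-cN^{7/5}\qquad\text{for large $N$.}
	$$
\end{thm}
\begin{proof}
	There are no inert pairs, and we take $X(B):=p(B)$, so that Lemma~\ref{lem:field} and the second bound of Lemma~\ref{lem:excl} are not needed. In the proof of Lemma~\ref{lem:charge}, the bosons left after removing the excluding pairs have pairwise vanishing $\mu_{ab}$. By hypothesis they are one-sided. External vector potentials do not change \eqref{mixed}, and both \eqref{poincare} and the fermionic part of Lemma~\ref{lem:pair} hold for any connection. The rest of Sections~3--5 applies as written.

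	In the second case the upper bound is Proposition~\ref{prop:75}. For the lower bound we use the theorem of Conlon, Lieb and Yau \cite{CLY}: for all signs $\sigma_j=\pm1$,
	$$
		-\sum_{j=1}^N\Delta_j+\sum_{j<k}\frac{\sigma_j\sigma_k}{|x_j-x_k|}\ge-CN^{7/5}\qquad\text{on }L^2(\R^{3N}).
	$$
	Replace $\Psi$ by $|\Psi|$ using the diamagnetic inequality. Write $V$ as a sum of $d$ Coulomb energies with scalar charges, and assign to each a fraction $1/d$ of the kinetic energy. Each of these energies is affine in every single charge. For a lower bound we may therefore replace all the scalar charges by $\pm\max_a|q_a|$, with suitable signs. Scaling now gives the result.
\end{proof}

\end{document}
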